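\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage{enumitem}
\setlist[enumerate,1]{label={(\roman*)}}
\usepackage{tcolorbox}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red!70!black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{poc}{\begin{proof}[Proof of Claim]}{\end{proof}}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Prob}[1]{\mathbb{P}\!\left[\,#1\,\right]}
\newcommand{\Ex}[1]{\mathbb{E}\!\left[\,#1\,\right]}
\newcommand{\texp}{\text{\normalfont\textsc{Texp}}}

\title{A Short Proof of the $O(n^{3/2})$ Exploration Bound\\ for Random Spanning Tree Models}
\author{Claude}
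\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a \emph{Random Spanning Tree} (RST) model, the snapshots of a temporal graph are independent samples from an arbitrary distribution on the trees with vertex set $[n]$. Baguley, G\"obel, Klodt, Skretas, Sylvester, and Zamaraev proved that such a temporal graph can be explored in $O(n^{3/2})$ steps with probability at least $1-e^{-n}$, and that the order $n^{3/2}$ is optimal.

We give a short, self-contained proof of their upper bound. We measure distance by expected travel time, and observe that a snapshot leaves a ball of random radius at a vertex whose distribution has no large atom. The Cauchy--Schwarz inequality and the birthday paradox do the rest. The same distance also gives a short proof of their $O(m)$ bound for spanning trees of an $m$-edge graph, with a smaller failure probability.
\end{abstract}

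\section{Introduction}

A network whose links change over time can be described by a \emph{temporal graph}: a sequence of graphs, called snapshots, on a common set of $n$ vertices. A walk in such a network may use a link only while it is present. As a result, even the time needed to visit every vertex is hard to estimate.

\paragraph{Temporal Graph Exploration.}
In this problem, posed by Michail and Spirakis~\cite{MS16}, an explorer knows all snapshots in advance, crosses at most one edge per time step, and has to visit every vertex as early as possible. If all snapshots are connected, then $n^2$ steps suffice, and Erlebach, Hoffmann, and Kammer~\cite{EHK21} found a sequence of stars that needs $\Omega(n^2)$ steps.

Much better bounds hold when degrees are small. Let $D$ be the average, over all vertices, of the largest degree that the vertex has in any snapshot. Bastide, Groenland, Michel, Rambaud, and Smolarova~\cite{BGMRS} proved an upper bound of $O(n^{3/2}\sqrt{D\log n})$. Meintrup~\cite{Mei26} obtained $O(nD\log^3(1+n/D))$, which comes within logarithmic factors of a lower bound of Carnevale~\cite{Car26}.

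Baguley, G\"obel, Klodt, Skretas, Sylvester, and Zamaraev~\cite{BGKSSZ} showed that independence between the snapshots also helps, with no assumption on degrees. They introduced the following model.

\begin{tcolorbox}[colback=yellow!8,colframe=black!30,coltitle=black,colbacktitle=black!8,title=\textbf{Random Spanning Tree (RST) model \cite{BGKSSZ}}]
Fix a set $\cT$ of trees on $[n]$ and any probability distribution $\mu$ on $\cT$. We write $\cG\sim(\cT,\mu)$ if $\cG=(G_1,G_2,\dots)$, where the snapshots $G_i$ are independent and each has law $\mu$.
\end{tcolorbox}

Their main theorem is that every RST model can be explored in $O(n^{3/2})$ steps with high probability, and they gave a matching lower bound using random stars. To our knowledge, theirs is the only proof of the upper bound so far. In particular, the degree-based results above do not imply it, since $D$ can be of order $n$. The purpose of this paper is to give a simpler proof.

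\subsection{Our results}

Let $\texp(\cG)$ be the least number of steps within which $\cG$ can be explored from every starting vertex. We prove the main theorem of~\cite{BGKSSZ} in the following form.

\begin{theorem}\label{thm:main}
For every $n\geq 1$, every RST model $(\cT,\mu)$ on $[n]$, and $\cG\sim(\cT,\mu)$,
\[
   \Prob{\texp(\cG)\leq 1000\, n^{3/2}}\geq 1-e^{-n}.
\]
\end{theorem}

This is \cite[Theorem 1.1]{BGKSSZ}, where it is proved for large $n$ with the constant $200000$. The original argument introduces a temporal depth-first search, compares two independent runs of it through a coupling, and counts snapshots that link a search ball to distant vertices. We need none of these steps. Our proof uses only the inequalities of Markov and Cauchy--Schwarz.

The same viewpoint also shortens the proof of the second main result of~\cite{BGKSSZ}.

\begin{theorem}\label{thm:m}
Suppose that all trees in $\cT$ are spanning trees of one graph on $[n]$ with $m\geq1$ edges. Then, for every distribution $\mu$ on $\cT$ and $\cG\sim(\cT,\mu)$,
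\[
   \Prob{\texp(\cG)\leq 18m}\geq 1-e^{-m^{1/3}/832}.
\]
\end{theorem}

In \cite[Theorem 1.2]{BGKSSZ} the time bound is $54m$ and the failure probability is $e^{-\Omega(m^{1/6})}$. Theorem~\ref{thm:m} is not used in the proof of Theorem~\ref{thm:main}.

\subsection{Techniques \& Proof outlines}

Both proofs use the \emph{distance} $d(u,v)$, defined as the expected time needed to travel from $u$ to $v$. This quantity was studied for stochastic temporal graphs by Akrida et al.~\cite{AMNRSZ}, and was applied to RST models by Bastide et al.~\cite{BGMRS}.

\paragraph{Exploration in $O(n^{3/2})$ time (Theorem~\ref{thm:main}).}
Let $t\approx\sqrt{2n}$. Following~\cite{BGKSSZ}, call two vertices \emph{close} if one reaches the other in $O(t)$ steps with constant probability. We show that
\begin{center}
($\star$)\quad among any $t$ vertices, some two are close.
\end{center}
Then there are fewer than $t$ hubs such that every other vertex is close to a hub. The explorer spends less than $n$ steps to reach each hub, and on average $O(t)$ steps on the round trip to each other vertex. The proof of ($\star$) has three steps.
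\begin{enumerate}[label=\arabic*.]
  \item Take a ball around $v$ with a uniformly random radius in $[0,t]$. A snapshot is connected, so it has an edge leaving this ball. The outer end of that edge equals any given vertex with probability at most $1/t$, because one step reduces the distance to $v$ by at most $1$ on average.
  \item Among $t$ vertices, some two, $u$ and $v$, have outer ends whose laws have inner product at least $1/t^2$.
  \item By the birthday paradox, $t$ edges leaving balls around $u$ and $t$ later edges leaving balls around $v$ share an outer end with constant probability. The explorer goes from $u$ to $v$ through this vertex.
\end{enumerate}

Step~1 is the key point. The balls are defined by $\mu$ and not by the sampled snapshots, so the edges in Step~3 are independent. This avoids the dependence between reachable sets, which is the main difficulty in~\cite{BGKSSZ}.

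Several ingredients come from earlier work. The notion of closeness, the schedule that mixes short and long trips, and the splitting of time into independent windows follow~\cite{BGKSSZ}. That paper proves that every vertex has $\sqrt n$ close vertices, where we prove ($\star$). Statements of the form ($\star$), with bounds depending on $D$, are central to~\cite{BGMRS}. There each vertex records an exit from a reachable set in every snapshot, and two records collide by the pigeonhole principle. Our Step~1 can be seen as a version of this recording in which the records are independent. Random radii are a standard device for rounding cut relaxations \cite[Chapter 8]{WS11}, and Step~2 is the usual proof of Corr\'adi's lemma \cite[Chapter 2]{Juk11}.

\paragraph{Exploration in $O(m)$ time (Theorem~\ref{thm:m}).}
As in \cite{EHK21,BGKSSZ}, the explorer walks around a minimum spanning tree, but we weight pairs of vertices by $d$ and not by the waiting time for a single edge. The argument of~\cite{BGKSSZ} for crossing between sets of small diameter then shows that this tree has no heavy edge, so the tree needs no repair.

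\subsection{Future directions and open problems}

Baguley et al.\ conjecture that $O(\sqrt{\Delta}\,n)$ steps suffice when all trees have maximum degree at most $\Delta$ \cite[Conjecture 1.3]{BGKSSZ}. They also conjecture that the optimal constant in Theorem~\ref{thm:main} is asymptotically $\sqrt{2\pi/27}$. We settle neither question. The first cannot be settled by a route that is fixed in advance, as ours is: for a uniformly random path on $[n]$, any two vertices are at distance $\Omega(\log n)$~\cite{BGMRS}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $(\cT,\mu)$ is a fixed RST model on $[n]=\{1,\dots,n\}$ and $\cG=(G_1,G_2,\dots)\sim(\cT,\mu)$.

\paragraph{Temporal Exploration.}
In step $i$ the explorer either waits or crosses one edge of $G_i$. A \emph{window} is an interval of time steps. We say that $u$ \emph{reaches} $v$ in a window if an explorer who is at $u$ when it begins can be at $v$ when it ends. Let $\tau(u,v)$ be the least $\ell\geq0$ such that $u$ reaches $v$ in the first $\ell$ steps, and put
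\[
   d(u,v):=\Ex{\tau(u,v)}.
\]

A \emph{route} is a fixed sequence of vertices $v_0,\dots,v_k$. The explorer follows it by completing each \emph{leg}, from $v_{i-1}$ to $v_i$, as early as possible. Each leg ends at a stopping time of the i.i.d.\ sequence $\cG$. Hence the durations of the legs are independent, and the $i$-th is distributed as $\tau(v_{i-1},v_i)$.

\paragraph{Probability.}
We collect four routine facts about travel times. The first is well known \cite[Lemma 2.1]{EHK21}.

\begin{lemma}\label{lem:basic}
The following hold for all $u,v\in[n]$.
\begin{enumerate}
  \item\label{it:n} The vertex $u$ reaches $v$ in every window of length $n-1$.
  \item\label{it:sym} The variables $\tau(u,v)$ and $\tau(v,u)$ have the same law. In particular, $d(u,v)=d(v,u)$.
  \item\label{it:markov} $\Prob{\tau(u,v)\leq 2d(u,v)}\geq 1/2$.
  \item\label{it:retry} If $\ell\geq1$ and $\Prob{\tau(u,v)\leq\ell}\geq p>0$, then $d(u,v)\leq \ell/p$, and
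  \[
     \Ex{e^{\theta\tau(u,v)}}\leq\frac{1}{1-\theta\ell/p}\qquad\text{for } 0\leq\theta<p/\ell .
  \]
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{it:n} Snapshots are connected, so the set of vertices reached from $u$ grows in every step until it is $[n]$.

\ref{it:sym} Reversing the order of $G_1,\dots,G_\ell$ preserves their joint law and turns walks from $u$ to $v$ into walks from $v$ to $u$.

\ref{it:markov} This is Markov's inequality.

\ref{it:retry} Cut time into windows of length $\lfloor\ell\rfloor$, and wait at $u$ for the first window in which $u$ reaches $v$. This shows that $\tau(u,v)$ is stochastically dominated by $\ell N$, where $N\geq 1$ is geometric with mean $1/p$. For $0\leq a<p$ we have $\Ex{e^{aN}}=p/(e^{-a}-1+p)\leq p/(p-a)$.
\end{proof}

\section{Exploration in \texorpdfstring{$O(n^{3/2})$}{O(n\textasciicircum 3/2)} time}\label{sec:main}

In this section we set $t:=\lceil\sqrt{2n}\,\rceil$, so that $2\leq t\leq 2\sqrt n$.

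\begin{definition}
Two vertices $u,v$ are \emph{close} if $\Prob{\tau(u,v)\leq 6t}\geq 1/16$.
\end{definition}

This relation is symmetric by Lemma~\ref{lem:basic}\ref{it:sym}. The precise form of ($\star$) is as follows.

\begin{theorem}\label{thm:close}
Every set of $t$ vertices contains two distinct vertices that are close.
\end{theorem}

We first deduce the main theorem from it.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take a maximal set of pairwise non-close vertices, and call its members \emph{hubs}. By Theorem~\ref{thm:close} there are fewer than $t$ hubs, and by maximality we can assign every other vertex to a hub that is close to it. Consider the route that passes through the hubs in turn and, at each hub, makes a round trip to every vertex assigned to it. Wherever the explorer starts, it can be at the first hub after exactly $n-1$ steps, and from then on it follows this route.

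By Lemma~\ref{lem:basic}\ref{it:n}, the first $n-1$ steps and the legs between hubs take at most $tn$ steps in total. There are at most $2n$ other legs, and each joins two close vertices. Let $L$ be their total duration and let $\theta:=1/(192t)$. Lemma~\ref{lem:basic}\ref{it:retry}, with $\ell=6t$ and $p=1/16$, gives $\Ex{e^{\theta L}}\leq 2^{2n}$. Hence
\[
   \Prob{L>480\,tn}\leq 4^n e^{-5n/2}\leq e^{-n}.
\]
Outside this event, $\texp(\cG)\leq 481\,tn\leq 1000\,n^{3/2}$.
\end{proof}

The proof of Theorem~\ref{thm:close} needs two lemmas.

\subsection{Leaving a ball of random radius}

\begin{lemma}\label{lem:exit}
Let $v$ be a vertex such that $d(w,v)>t$ for some $w\in[n]$. There is a randomised rule that selects an edge $XY$ of a snapshot $F\sim\mu$ in such a way that
\[
   d(X,v)\leq t \quad\text{always},\qquad\text{and}\qquad \Prob{Y=y}\leq 1/t\quad\text{for all } y\in[n].
\]
\end{lemma}
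\begin{proof}
Write $f(x):=d(x,v)$. Choose $r$ uniformly from $[0,t]$, independently of $F$. The ball $\{x: f(x)\leq r\}$ contains $v$ but not $w$. Since $F$ is connected, it has an edge $XY$ with
\[
   f(X)\leq r<f(Y),
\]
and we select the lexicographically first one. In particular, $f(X)\leq t$.

Fix $y\in[n]$, and let $z=z(F)$ minimise $f$ among $y$ and its neighbours in $F$. If $F$ is the first snapshot, then an explorer at $y$ can be at $z$ after one step. It can continue from there to $v$ using the later snapshots, which are independent of $F$. Therefore
\begin{equation}\label{eq:step}
   f(y)\leq 1+\Ex{f(z)}.
\end{equation}
If $Y=y$, then $X$ is a neighbour of $y$ in $F$, and so $f(z)\leq r<f(y)$. Given $F$, the radius $r$ falls in this interval with probability at most $(f(y)-f(z))/t$. Averaging over $F$ and using \eqref{eq:step} gives $\Prob{Y=y}\leq 1/t$.
\end{proof}

\subsection{A birthday bound}

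For distributions $\pi,\pi'$ on $[n]$, write $\langle\pi,\pi'\rangle:=\sum_y\pi(y)\pi'(y)$.

\begin{lemma}\label{lem:birthday}
Suppose that $\pi(y),\pi'(y)\leq 1/t$ for all $y$, and that $\langle\pi,\pi'\rangle\geq 1/t^2$. Let $Y_1,\dots,Y_t\sim\pi$ and $Y'_1,\dots,Y'_t\sim\pi'$ all be independent. Then, with probability at least $1/4$, we have $Y_i=Y'_j$ for some $i,j$.
\end{lemma}
\begin{proof}
Call $(i,j)$ a \emph{match} if $Y_i=Y_j'$. Let $Z$ be the number of matches, and let $\lambda:=\Ex{Z}=t^2\langle\pi,\pi'\rangle\geq1$. Condition on $(i,j)$ being a match. Each of the $2(t-1)$ other pairs that involve $Y_i$ or $Y_j'$ is then a match with probability at most $1/t$, and the remaining pairs are unaffected. Thus $\Ex{Z\mid Y_i=Y'_j}\leq 1+2+\lambda$, and so $\Ex{Z^2}\leq\lambda(\lambda+3)$. By Cauchy--Schwarz,
\[
   \Prob{Z>0}\geq\frac{\lambda^2}{\Ex{Z^2}}\geq\frac{\lambda}{\lambda+3}\geq\frac14. \qedhere
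\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:close}}

\begin{proof}
Let $S$ be a set of $t$ vertices. If two distinct vertices of $S$ are at distance at most $t$, then they are close by Lemma~\ref{lem:basic}\ref{it:markov}. Otherwise Lemma~\ref{lem:exit} applies to every $v\in S$. Let $\pi_v$ be the law of the vertex $Y$ selected by the rule for $v$. By Cauchy--Schwarz,
\[
   \sum_{u,v\in S}\langle\pi_u,\pi_v\rangle=\sum_{y\in[n]}\Big(\sum_{v\in S}\pi_v(y)\Big)^2\geq\frac{t^2}{n}\geq 2 .
\]
Each of the $t$ terms with $u=v$ is at most $1/t$, so the other terms sum to at least $1$. Hence there are distinct $u,v\in S$ with $\langle\pi_u,\pi_v\rangle\geq1/t^2$. We show that they are close.

Split the first $6t$ steps into four consecutive windows of lengths $2t$, $t$, $t$, $2t$. Apply the rule for $u$ to each snapshot of the second window, and the rule for $v$ to each snapshot of the third, with independent radii. This gives edges $X_1Y_1,\dots,X_tY_t$ and $X'_1Y'_1,\dots,X'_tY'_t$, respectively. By Lemma~\ref{lem:birthday}, with probability at least $1/4$ we have $Y_i=Y_j'$ for some $i,j$.

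Condition on any outcome of the two middle windows and the radii for which this happens, and fix such $i,j$. Now $X_i$ and $X_j'$ are fixed vertices with $d(u,X_i)\leq t$ and $d(X'_j,v)\leq t$, and the outer windows are unaffected by the conditioning. By Lemma~\ref{lem:basic}\ref{it:markov}, $u$ reaches $X_i$ in the first window with probability at least $1/2$. Independently, $X_j'$ reaches $v$ in the last window with probability at least $1/2$. If both events occur, then the explorer can travel
\[
   u\;\rightsquigarrow\; X_i\;\to\; Y_i=Y'_j\;\to\; X'_j\;\rightsquigarrow\; v,
\]
using one window for each arrow and waiting where necessary. Thus $\Prob{\tau(u,v)\leq6t}\geq\frac14\cdot\frac12\cdot\frac12=\frac1{16}$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Exploration in \texorpdfstring{$O(m)$}{O(m)} time}\label{sec:m}

\begin{proof}[Proof of Theorem~\ref{thm:m}]
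Following the route $u,v,w$ shows that $d(u,w)\leq d(u,v)+d(v,w)$. Give each pair $e=uv$ of distinct vertices the weight $d(e):=d(u,v)$, and let $T$ be a minimum spanning tree of the resulting complete graph. Let $W$ be a closed walk that crosses every edge of $T$ exactly twice, and put $s:=m^{2/3}$.

\begin{claim}\label{clm:total}
The tree $T$ has weight at most $m$.
\end{claim}
\begin{poc}
Let $p_e$ be the probability that $e$ is an edge of $F\sim\mu$. At most $m$ pairs have $p_e>0$, and these satisfy $d(e)\leq1/p_e$ by Lemma~\ref{lem:basic}\ref{it:retry} with $\ell=1$. So the random spanning tree $F$ has expected weight $\sum_e p_e\,d(e)\leq m$.
\end{poc}

\begin{claim}\label{clm:max}
Every edge of $T$ has weight at most $104s$.
\end{claim}
\begin{poc}
Let $h(x)\in[0,2m]$ be the weight traversed by $W$ up to its first visit to $x$. Group the vertices into \emph{cells} according to the value of $\lfloor h(x)/s\rfloor$. The number $K$ of cells is at most $2m/s+1\leq3\sqrt s$. By the triangle inequality, two vertices in the same cell are at distance at most $s$.

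Let $e$ be an edge of $T$ with $d(e)>s$, and let $A$ and $B$ be the vertex sets of the components of $T-e$. By the minimality of $T$, we have $d(a,b)\geq d(e)$ for all $a\in A$ and $b\in B$, so no cell meets both $A$ and $B$. Every snapshot has an edge between $A$ and $B$. Hence there are cells $P\subseteq A$ and $Q\subseteq B$ that are joined by an edge of $F\sim\mu$ with probability at least $1/K^2$.

Fix $a\in P$ and $b\in Q$, and take three consecutive windows of lengths $\lfloor2s\rfloor$, $K^2$, $\lfloor 2s\rfloor$. With probability at least $1-1/\mathrm{e}\geq1/2$, some snapshot of the middle window has an edge $xy$ with $x\in P$ and $y\in Q$. Condition on such an outcome of the middle window, and fix $xy$. By Lemma~\ref{lem:basic}\ref{it:markov}, with probability at least $1/4$, both $a$ reaches $x$ in the first window and $y$ reaches $b$ in the last. Since $4s+K^2\leq13s$, we get $\Prob{\tau(a,b)\leq13s}\geq1/8$. Lemma~\ref{lem:basic}\ref{it:retry} now gives $d(e)\leq d(a,b)\leq104s$.
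\end{poc}

The explorer uses exactly $n-1\leq m$ steps to get to the start of $W$, and then follows $W$ as a route. Let $L$ be the duration of this route and let $\theta:=1/(832s)$. For a leg $e=uv$, Claim~\ref{clm:max} gives $4\theta d(e)\leq1/2$. So, by parts \ref{it:markov} and \ref{it:retry} of Lemma~\ref{lem:basic},
\[
   \Ex{e^{\theta\tau(u,v)}}\leq\frac1{1-4\theta d(u,v)}\leq e^{8\theta d(u,v)} .
\]
The legs are independent, and by Claim~\ref{clm:total} their total weight is at most $2m$. Therefore
\[
   \Prob{L>17m}\leq e^{16\theta m-17\theta m}=e^{-m^{1/3}/832}.
\]
Outside this event, $\texp(\cG)\leq18m$.
\end{proof}

\end{document}
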